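\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ex}{\mathbf{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quantum upper bounds and the dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Quantum cluster algebras, defined by A.~Berenstein and A.~Zelevinsky
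in \cite{BZ}, are noncommutative deformations of the cluster algebras
of \cite{FZ}. Such an algebra is built from a family of \emph{quantum
seeds} connected by \emph{mutations}, and each seed determines a
quantum torus inside a common skew-field. The \emph{upper bound} of a
seed is the intersection of its torus with the tori of the adjacent
seeds. The basic structural result of the theory,
\cite[Theorem~5.1]{BZ}, asserts that mutations do not change the upper
bound. The quantum Laurent phenomenon is an immediate consequence. The
purpose of this note is to give a short proof of that theorem, for all
quantum seeds and over the original ground ring $\ZZ[q^{\pm 1/2}]$.

The proof in \cite{BZ} adapts the commutative argument of \cite{BFZ}.
It passes to rank~$2$ and shows that the upper bound is then generated
by four cluster variables. This step has two cases. One of them rests
on a coprimality argument and on a description of the ideals of a
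quantum torus; for the other, the reader is asked to adapt the
calculations of \cite{BFZ}. A further calculation expresses a fifth
cluster variable through the four generators. The Laurent phenomenon
by itself can also be proved by an induction in the spirit of
\cite{FZ}, using three consecutive mutations and a noncommutative
divisibility lemma; see \cite[Chapter~2]{GY} and
\cite[Section~3]{BCDX}. In the commutative setting, the invariance of
upper bounds has a geometric proof, due to M.~Gross, P.~Hacking and
S.~Keel \cite{GHK}, which compares blowups of toric varieties outside
codimension~$2$.

Our argument needs no generators for the upper bound, no coprimality,
and no division into cases. It runs as follows. Let $\TT$ be the torus
of a seed, and let $R$ be its intersection with the adjacent torus in
a direction~$j$. The adjacent torus in another direction~$k$ is
$\rho(\TT)$, where $\rho$ is the conjugation by a power series
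$\Psi(z)$ in a monomial~$z$. There are two mutually inverse choices
for~$z$, and \emph{at least one of them belongs to the ring $R$}.
Moreover, $R$ has a grading in which this $z$ has positive degree.
Thus $\rho$ is an inner automorphism of a completion of~$R$. So if
both $Z$ and $\rho(Z)$ lie in $\TT$, then either both or neither of
them lie in~$R$. This statement turns out to be a reformulation of the
theorem.

The tools are well known. The series $\Psi$ is the quantum dilogarithm
\cite{FK}. V.~Fock and A.~Goncharov \cite{FG1,FG2} wrote mutations as
monomial transformations followed by conjugation by~$\Psi$; see
\cite{Keller} for the version with two signs. Completed quantum tori
are standard in that context, and in the theory of scattering
diagrams, see e.g.~\cite{DM}. The automorphisms $\rho$, for both
signs, and the explicit description of~$R$ already appear in
\cite{BZ}. The step that we believe to be new is
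Lemma~\ref{lem:inner}, which exploits the fact that $\rho$ is inner on
a completion of~$R$. It replaces the whole rank~$2$ analysis.

Section~\ref{sec:seeds} recalls the definition of a quantum seed.
Section~\ref{sec:mutations} constructs mutations. The facts in it are
known, and most of them are needed just to state the theorem; we
include their proofs so that nothing depends on the results
of~\cite{BZ}. Section~\ref{sec:upper} contains the invariance of upper
bounds (Theorem~\ref{th:main}), the Laurent phenomenon
(Corollary~\ref{cor:laurent}), and the new proof.

\section{Quantum seeds}
\label{sec:seeds}

We use the terminology of \cite{BZ}. Let $q^{1/2}$ be a formal
variable, and put $\kk = \ZZ[q^{\pm 1/2}]$ and $K = \QQ(q^{1/2})$. The
standard basis of $\ZZ^m$ is $e_1, \dots, e_m$. For
$c = (c_1, \dots, c_m) \in \ZZ^m$, the vector $[c]_+$ has coordinates
$[c_i]_+ = \max(c_i,0)$.

Fix a lattice $L$ of rank~$m$ carrying an integer-valued
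skew-symmetric bilinear form~$\Lambda$. Its \emph{based quantum torus}
is the $\kk$-algebra with a basis $\{X^e : e \in L\}$ and the product
$X^e X^f = q^{\Lambda(e,f)/2} X^{e+f}$. As an iterated skew Laurent
extension of~$\kk$, it is a Noetherian domain. Hence it has a
skew-field of fractions~$\FF$, and any embedding of the torus into a
skew-field extends uniquely to~$\FF$ (see
\cite[Chapters~1 and~6]{GW}). This is the only outside fact that we
use. All automorphisms of $\FF$ are understood to be $K$-linear.

\begin{definition}
A \emph{toric frame} is a map $M : \ZZ^m \to \FF$ that can be written
as $M(c) = \varphi(X^{\eta(c)})$ for an automorphism $\varphi$ of
$\FF$ and a lattice isomorphism $\eta : \ZZ^m \to L$. We denote by
$\TT_M$ the $\kk$-span of the elements $M(c)$.
\end{definition}

The elements $M(c)$ are linearly independent over~$K$ and satisfy
\begin{equation}
\label{eq:product}
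M(c) M(c') = q^{\Lambda_M(c,c')/2} M(c+c'),
\end{equation}
where $\Lambda_M$ is the pullback of $\Lambda$ under~$\eta$. So
$\TT_M$ is again a based quantum torus with the skew-field of
fractions~$\FF$. The elements $M(e_1), \dots, M(e_m)$ determine
$\Lambda_M$ through their commutation relations, and then they
determine $M$ by \eqref{eq:product}.

\begin{definition}
Fix a subset $\ex \subset \{1, \dots, m\}$. A \emph{quantum seed}
$(M, \tilde B)$ consists of a toric frame $M$ and an integer matrix
$\tilde B = (b_{ij})$ with columns $b^j \in \ZZ^m$ $(j \in \ex)$, such
that
\begin{equation}
\label{eq:compatible}
\Lambda_M(b^j, c) = d_j c_j \qquad (j \in \ex, \ c \in \ZZ^m)
\end{equation}
for some positive integers~$d_j$.
\end{definition}

In particular, $b^j \neq 0$, and the skew-symmetry of $\Lambda_M$
gives
\begin{equation}
\label{eq:skew}
d_j b_{jk} = - d_k b_{kj}, \qquad b_{kk} = 0 \qquad (j,k \in \ex).
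\end{equation}

From now on $(M, \tilde B)$ is an arbitrary quantum seed, and we write
$X^c$, $\Lambda$ and $\TT$ for $M(c)$, $\Lambda_M$ and $\TT_M$. For
$k \in \ex$ and $r \in \ZZ$, let $V_k^r$ be the $\kk$-span of the
monomials $X^c$ with $c_k = r$; thus, $\TT = \bigoplus_r V_k^r$.

\section{Mutations and the quantum dilogarithm}
\label{sec:mutations}

\subsection{Elementary automorphisms}

Let $t = q^{d/2}$ for a nonzero integer~$d$. The \emph{quantum
dilogarithm} is the series
$\Psi_t(x) = \sum_{p \geq 0} a_p x^p \in K[[x]]$ defined by $a_0 = 1$
and $(1 - t^{2p}) a_p = t^{2p-1} a_{p-1}$, so that
\begin{equation}
\label{eq:Psi}
\Psi_t(x) = (1 + tx) \Psi_t(t^2 x).
\end{equation}
For $r \in \ZZ$, iterating \eqref{eq:Psi} gives
\begin{equation}
\label{eq:P}
P_{t,r}(x) := \frac{\Psi_t(x)}{\Psi_t(t^{-2r}x)} =
\begin{cases}
\prod_{p=1}^{-r} (1 + t^{2p-1} x) & \text{if $r \leq 0$;}\\[.05in]
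\prod_{p=1}^{r} (1 + t^{1-2p} x)^{-1} & \text{if $r \geq 0$.}
\end{cases}
\end{equation}

Given an index $k \in \ex$ and a sign $\eps \in \{\pm 1\}$, we set
\begin{equation}
\label{eq:z}
z = X^{\eps b^k}, \qquad t = q^{\eps d_k/2}.
\end{equation}
Then $z \in V_k^0$, and \eqref{eq:product} and \eqref{eq:compatible}
show that
\begin{equation}
\label{eq:zX}
z X^c = t^{c_k} X^{c + \eps b^k} = t^{2 c_k} X^c z .
\end{equation}

\begin{proposition}
\label{pr:rho}
\begin{enumerate}
\item The skew-field $\FF$ has an automorphism $\rho = \rho_{k,\eps}$
such that $\rho(X^c) = P_{t,c_k}(z) X^c$ for all $c \in \ZZ^m$.
\item Let $Y = \sum_r Y_r$ and $Z = \sum_r Z_r$ be elements of $\TT$,
with $Y_r, Z_r \in V_k^r$. If $Y = \rho(Z)$, then
$Y_r = P_{t,r}(z) Z_r$ for all~$r$.
\end{enumerate}
\end{proposition}

\begin{proof}
The formula in (1) defines a $\kk$-linear map $\rho : \TT \to \FF$. It
is multiplicative, by \eqref{eq:zX} and the identity
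$P_{t,r}(x) P_{t,s}(t^{-2r}x) = P_{t,r+s}(x)$.

The conjugation by~$z$ is a $K$-linear operator on $\FF$ that
multiplies $Y_r - P_{t,r}(z) Z_r$ by $t^{2r}$. These scalars are
distinct, so if the sum of the elements $Y_r - P_{t,r}(z) Z_r$
vanishes, then each of them does. This proves~(2).

Taking $Y = 0$, we see that $\rho$ is injective, hence extends
to~$\FF$. The image is a skew-subfield containing $K$, $z = \rho(z)$
and all $P_{t,c_k}(z) X^c$. Therefore it contains all $X^c$, and so is
equal to~$\FF$.
\end{proof}

\subsection{Mutations of quantum seeds}

\begin{definition}
\label{def:mutation}
The \emph{mutation} of $(M, \tilde B)$ in direction $k \in \ex$ is the
pair $\mu_k(M, \tilde B) = (M', \tilde B')$, where
\begin{equation}
\label{eq:matrix-mutation}
b'_{ij} =
\begin{cases}
-b_{ij} & \text{if $k \in \{i,j\}$;}\\[.05in]
b_{ij} + \frac12 \bigl(|b_{ik}| b_{kj} + b_{ik} |b_{kj}|\bigr)
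& \text{if $k \notin \{i,j\}$,}
\end{cases}
\end{equation}
and $M'$ is the toric frame such that $M'(e_i) = X^{e_i}$ for
$i \neq k$, and
\begin{equation}
\label{eq:exchange}
M'(e_k) = X^{-e_k + [b^k]_+} + X^{-e_k + [-b^k]_+}.
\end{equation}
\end{definition}

The next proposition shows that this definition makes sense. Let
$E = E_{k,\eps}$ be the linear map on $\ZZ^m$ given by
$$E e_k = -e_k + [-\eps b^k]_+, \qquad E e_i = e_i \quad (i \neq k).$$
Since $b_{kk} = 0$, we have $E^2 = 1$, $E b^k = b^k$, and
$(Ec)_k = -c_k$.

\begin{proposition}
\label{pr:mutation}
\begin{enumerate}
\item The toric frame $M'$ exists. For either sign~$\eps$, it is given
by $M'(c) = \rho(X^{Ec})$; hence $\TT_{M'} = \rho(\TT)$.
\item If $j \in \ex - \{k\}$ and $\eps b_{jk} \geq 0$, then
$(b')^j = E b^j$, and $(Ec)_j = c_j$ for all $c \in \ZZ^m$.
\item $(M', \tilde B')$ is a quantum seed, with the same
integers~$d_j$.
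\item $\mu_k(M', \tilde B') = (M, \tilde B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $c \mapsto \rho(X^{Ec})$ is a toric frame. It sends $e_i$
to $X^{e_i}$ for $i \neq k$. By \eqref{eq:zX}, it sends $e_k$ to
$(1 + tz) X^{E e_k} = X^{E e_k} + X^{E e_k + \eps b^k}$, which is the
right-hand side of \eqref{eq:exchange}.

(2) The second claim holds because $[-\eps b_{jk}]_+ = 0$. By
\eqref{eq:skew}, we have $|b_{kj}| = -\eps b_{kj}$. So
\eqref{eq:matrix-mutation} reads $b'_{kj} = -b_{kj}$, and
$b'_{ij} = b_{ij} + [-\eps b_{ik}]_+ b_{kj}$ for $i \neq k$. This is
the first claim.

(3) By (1), $\Lambda_{M'}(c,c') = \Lambda(Ec,Ec')$ for either sign.
Hence
$$\Lambda_{M'}((b')^k, c) = \Lambda(-b^k, Ec) = d_k c_k.$$
For $j \neq k$, we choose the sign as in (2) and get
$$\Lambda_{M'}((b')^j, c) = \Lambda(b^j, Ec) = d_j c_j.$$

(4) The second mutation restores $\tilde B$, since the correction term
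in \eqref{eq:matrix-mutation} changes sign together with $b_{ik}$
and~$b_{kj}$. It remains to compute the value of the resulting frame
at~$e_k$. Take $\eps = 1$. By \eqref{eq:exchange}, this value is
\begin{align*}
M'(E e_k) + M'(E e_k + b^k) &= \rho(X^{e_k} + X^{e_k + b^k})\\
&= \rho\bigl((1 + t^{-1} z) X^{e_k}\bigr) = X^{e_k},
\end{align*}
as needed.
\end{proof}

\begin{remark}
For $c_k \geq 0$, expanding $M'(c) = P_{t,-c_k}(z) X^{Ec}$ by the
Gauss binomial formula gives
$\sum_{p=0}^{c_k} \binom{c_k}{p}_t X^{Ec + \eps p b^k}$, with centered
$t$-binomial coefficients. This is the expression used in
\cite[Definition~4.8]{BZ}, so the two definitions of mutation agree.
\end{remark}

Two quantum seeds are \emph{mutation-equivalent} if a sequence of
mutations leads from one to the other. The \emph{quantum cluster
algebra} $\mathcal{A}(\mathcal{S})$ of an equivalence class
$\mathcal{S}$ is the $\kk$-algebra generated by all $M(e_i)$ for
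$(M, \tilde B) \in \mathcal{S}$, and by the inverses of those with
$i \notin \ex$.

\section{Upper bounds and their invariance}
\label{sec:upper}

For $j,k \in \ex$, let $M_k$ be the toric frame of
$\mu_k(M, \tilde B)$, and $M_{kj}$ the toric frame of
$\mu_j(\mu_k(M, \tilde B))$. The \emph{upper bound} of $(M, \tilde B)$
is the algebra
$$\UU(M, \tilde B) = \TT_M \cap \bigcap_{k \in \ex} \TT_{M_k}.$$
We can now state the result of \cite[Theorem~5.1]{BZ}.

\begin{theorem}
\label{th:main}
Mutation-equivalent quantum seeds have the same upper bound.
\end{theorem}

The quantum Laurent phenomenon \cite[Corollary~5.2]{BZ} follows.

\begin{corollary}
\label{cor:laurent}
If $\mathcal{S}$ is the mutation-equivalence class of $(M, \tilde B)$,
then
$$\mathcal{A}(\mathcal{S}) \subset \UU(M, \tilde B) =
\bigcap_{(M', \tilde B') \in \mathcal{S}} \TT_{M'}.$$
\end{corollary}

\begin{proof}
The equality is immediate from the theorem. By
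Definition~\ref{def:mutation} and Proposition~\ref{pr:mutation}(4),
the generators of $\mathcal{A}(\mathcal{S})$ coming from any one seed
lie in the upper bound of that seed, and hence in $\UU(M, \tilde B)$.
\end{proof}

We turn to the proof of Theorem~\ref{th:main}. Fix two distinct
indices $j,k \in \ex$, and choose a sign $\eps$ with
\begin{equation}
\label{eq:sign}
\eps b_{jk} \geq 0.
\end{equation}
The symbols $z$, $t$, $\rho$ and $E$ will refer to $k$ and~$\eps$. For
the direction~$j$, we write
$$y = X^{b^j}, \qquad Q_r(x) = P_{q^{d_j/2},\, r}(x).$$
By Proposition~\ref{pr:mutation}(1), the torus
$\TT_{M_j} = \rho_{j,1}(\TT)$ is the $\kk$-span of the elements
$Q_{c_j}(y) X^c$ for $c \in \ZZ^m$.

\begin{lemma}
\label{lem:two-steps}
We have $\TT_{M_{kj}} = \rho(\TT_{M_j})$.
\end{lemma}

\begin{proof}
Apply the above description of $\TT_{M_j}$ to the seed
$(M', \tilde B') = \mu_k(M, \tilde B)$, which has the same~$d_j$. By
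parts (1) and (2) of Proposition~\ref{pr:mutation}, we find that
$\TT_{M_{kj}}$ is spanned by the elements
$$Q_{c_j}\bigl(M'((b')^j)\bigr) M'(c) =
\rho\bigl(Q_{(Ec)_j}(y) X^{Ec}\bigr).$$
As $c$ runs over $\ZZ^m$, so does $Ec$.
\end{proof}

Now consider the algebra $R = \TT \cap \TT_{M_j}$, and its $K$-span
$KR$. We make $\TT$ and $K\TT$ into $\ZZ$-graded algebras by setting
$\deg X^c = \eps \Lambda(c, e_k)$. By \eqref{eq:compatible},
\begin{equation}
\label{eq:degrees}
\deg y = 0, \qquad \deg z = d_k > 0.
\end{equation}

\begin{lemma}
\label{lem:R}
$R$ is a graded subalgebra of $\TT$, it contains~$z$, and
$KR \cap \TT = R$.
\end{lemma}

\begin{proof}
Proposition~\ref{pr:rho}(2), applied to $\rho_{j,1}$, shows that $R$
is the direct sum of the modules $V_j^r \cap Q_r(y) V_j^r$. We have
$y V_j^r = V_j^r$. By \eqref{eq:P}, the set $1 + y\,\kk[y]$ contains
$Q_r(y)$ for $r < 0$, and $Q_r(y)^{-1}$ for $r \geq 0$. Therefore,
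\begin{equation}
\label{eq:R}
R = \bigoplus_{r \geq 0} V_j^r \ \oplus \
\bigoplus_{r < 0} Q_r(y) V_j^r
\end{equation}
(cf.~\cite[Lemmas~5.4--5.6]{BZ}). Hence $R$ is graded, because
$\deg y = 0$; and $z \in V_j^{\eps b_{jk}} \subset R$ by
\eqref{eq:sign}.

For the last assertion, it is enough by \eqref{eq:R} to check that
$Q_r(y) W \notin \TT$ whenever $r < 0$ and $W \in K\TT - \TT$. Since
$W$ has finitely many terms, we can choose $c$ so that the coefficient
of $X^c$ in $W$ is not in~$\kk$, while those of $X^{c - p b^j}$ are in
$\kk$ for all $p > 0$. Then the coefficient of $X^c$ in $Q_r(y) W$ is
not in $\kk$ either.
\end{proof}

The following lemma is the key step.

\begin{lemma}
\label{lem:inner}
Suppose that $Y, Z \in \TT$ and $Y = \rho(Z)$. Then $Y \in R$ if and
only if $Z \in R$.
\end{lemma}

\begin{proof}
Let $\widehat\TT$ be the algebra of formal sums of homogeneous
elements of $K\TT$, one in each degree, which vanish in all
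sufficiently negative degrees. Since $\deg z > 0$, it contains
$K[[z]]$.

In the notation of Proposition~\ref{pr:rho}(2), we have
$Y_r = P_{t,r}(z) Z_r$ in~$\FF$. This also holds in $\widehat\TT$:
clearing the denominator of $P_{t,r}(z)$, which is invertible in
$K[[z]]$, turns it into an identity in~$\TT$. So \eqref{eq:zX} and
\eqref{eq:P} give
$$Y_r \Psi_t(z) = \Psi_t(t^{-2r} z) Y_r = \Psi_t(z) Z_r.$$
Summing over~$r$, we obtain
\begin{equation}
\label{eq:intertwine}
Y \, \Psi_t(z) = \Psi_t(z) \, Z.
\end{equation}

Let $Y^{(s)}$ and $Z^{(s)}$ denote the homogeneous components of $Y$
and $Z$ of degree~$s$. The part of \eqref{eq:intertwine} of degree~$s$
is
\begin{equation}
\label{eq:recursion}
Y^{(s)} - Z^{(s)} = \sum_{p \geq 1} a_p
\bigl(z^p Z^{(s - p d_k)} - Y^{(s - p d_k)} z^p\bigr),
\end{equation}
where only finitely many terms are nonzero.

Assume that one of $Y$ and $Z$ lies in~$R$; then so do all its
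homogeneous components. We show by induction on~$s$ that both
$Y^{(s)}$ and $Z^{(s)}$ lie in~$R$. For $s \ll 0$, both vanish. If the
claim holds in all degrees less than~$s$, then the right-hand side of
\eqref{eq:recursion} belongs to $KR$, because $z \in R$. Thus
$Y^{(s)} - Z^{(s)} \in KR \cap \TT = R$. One of $Y^{(s)}$ and
$Z^{(s)}$ is in~$R$ by the assumption, and hence so is the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $k \in \ex$. The upper bounds of $(M, \tilde B)$ and of
$\mu_k(M, \tilde B)$ are both contained in $\TT \cap \TT_{M_k}$, since
$M_{kk} = M$. Inside this algebra, the first is cut out by the
conditions $Y \in \TT_{M_j}$, and the second by the conditions
$Y \in \TT_{M_{kj}}$, where $j$ runs over $\ex - \{k\}$.

Let $Y \in \TT \cap \TT_{M_k}$ and $j \in \ex - \{k\}$. Choose $\eps$
as in \eqref{eq:sign}, and use Proposition~\ref{pr:mutation}(1) to
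write $Y = \rho(Z)$ with $Z \in \TT$. By Lemmas~\ref{lem:inner}
and~\ref{lem:two-steps},
$$Y \in \TT_{M_j} \iff Z \in \TT_{M_j} \iff Y \in \TT_{M_{kj}}.$$
So the two upper bounds coincide.
\end{proof}

\begin{example}
In type $A_2$, take $m = 2$, $\Lambda(e_1,e_2) = 1$, $b^1 = -e_2$ and
$b^2 = e_1$, and write $X_i = X^{e_i}$. For $k = 1$ and $j = 2$, we
have $\eps = -1$, $z = X_2$, $t = q^{-1/2}$, and $\deg X^c = c_2$. The
cluster variable $Y = M_2(e_2) = X^{(1,-1)} + X^{(0,-1)}$ lies in $R$
and has degree~$-1$. Here $Z = \rho^{-1}(Y) = Y + X_1$, and
\eqref{eq:recursion} with $s = 0$ expresses the additional term as a
multiple of a commutator in~$R$:
$$X_1 = \frac{Y X_2 - X_2 Y}{q^{1/2} - q^{-1/2}}.$$
\end{example}

\begin{remark}
The values of the coefficients $a_p$ for $p \geq 1$ play no role in
Lemma~\ref{lem:inner}. For this reason the proof also applies to the
generalized quantum cluster algebras of \cite{BCDX}, where the
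invariance of upper bounds is obtained under a coprimality hypothesis.
In that setting one has $b^k = \ell_k \beta^k$ with $\ell_k$ a
positive integer and $\beta^k \in \ZZ^m$, and \eqref{eq:exchange} is
replaced by
$$M'(e_k) = \sum_{p=0}^{\ell_k} h_{k,p}
X^{-e_k + [-b^k]_+ + p \beta^k},$$
where $h_k(x) = \sum_p h_{k,p} x^p \in \kk[x]$ is a fixed palindromic
polynomial of degree $\ell_k$ with constant term~$1$. For each
$k \in \ex$, replace \eqref{eq:z} by $z = X^{\eps \beta^k}$ and
$t = q^{\eps d_k/(2\ell_k)}$, and replace \eqref{eq:Psi} by
$\Psi(x) = h_k(tx) \Psi(t^2 x)$; this equation defines a quantum
dilogarithm of higher degree, as in \cite{Nakanishi}. Each factor
$1 + t^a x$ in \eqref{eq:P} becomes $h_k(t^a x)$. The symmetry of
$h_k$ ensures that Proposition~\ref{pr:mutation} still holds, for both
signs. The arguments of this section then apply unchanged, with
$y = X^{\beta^j}$, with $Q_r$ built from~$h_j$, and with
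$\deg z = d_k/\ell_k$. No coprimality hypothesis is needed.
\end{remark}

\end{document}
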